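\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vv}{\bm{v}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\EA}{\operatorname{EA}}

\title{Which families of graphs have bounded flow roots?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complex roots of the flow polynomial $\Phi_G(Q)$ stay bounded for some
families of graphs and escape to infinity for others. We show that a
contraction-closed family of 3-edge-connected graphs has bounded flow roots if
and only if it satisfies the Peierls condition: for some $K$, every edge lies
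in at most $K^\ell$ minimal edge cuts of size $\ell$. This follows from a
theorem valid for all simple matroids. It determines the largest modulus of a
characteristic root of a restriction, up to a fixed power, by counting
connected subsets. We also prove two conjectures of Jackson and Sokal from
2002. If the cycle space of a bridgeless graph is generated by cycles of length
at most $\Lambda$, then all its flow roots satisfy $|Q|<2\eu\Lambda$. The same
bound holds for the characteristic roots of a loopless binary matroid whose
cocycle space is generated by sets of size at most $\Lambda$. Both upper bounds
extend to the Potts model in the complex antiferromagnetic regime.
\end{abstract}

\section{Introduction}\label{sec.intro}

The chromatic polynomial $\chi_G(Q)$ of a graph $G$ counts its proper
$Q$-colourings, and the flow polynomial $\Phi_G(Q)$ counts its nowhere zero
$\Z_Q$-flows. Their zeros are called chromatic roots and flow roots. Interest
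in them has two sources. One is the programme of Birkhoff and Lewis \cite{BL46}
to prove colouring theorems by analysis. The other is the $Q$-state Potts
model, of which both polynomials are specialisations, and whose phase
transitions occur where zeros accumulate.

Chromatic roots are dense in the complex plane \cite{Sokal04}, but Sokal
\cite{Sokal01} proved that those of a graph of maximum degree $\Delta$ satisfy
$|Q|<7.97\Delta$. The constant has since been lowered
\cite{FP08,JPR24,BR25}, in the last of these papers to $4.25$. Shrock and Tsai
\cite{ST99} studied families whose chromatic roots are unbounded, and asked
what feature of the graphs is responsible. Their work led Sokal \cite{Sokal01}
to conjecture that $\Delta$ can be replaced by the \emph{maxmaxflow}, the
largest number of edge-disjoint paths between two vertices. Royle and Sokal
\cite{RS15} proved this for series-parallel graphs.

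\medskip

Much less is known about flow roots; see the surveys \cite{Jackson03,Dong20}.
Seymour \cite{Seymour81} proved that $\Phi_G(6)>0$ for every bridgeless $G$,
and Tutte \cite{Tutte54} conjectured that $\Phi_G(5)>0$. Real flow roots larger
than $4$ were found by Haggard, Pearce and Royle \cite{HPR}, and real flow
roots larger than $5$ by Jacobsen and Salas \cite{JS13}. The latter authors
studied the curves on which the complex flow roots of the generalised Petersen
graphs $G(nk,k)$ accumulate as $n\to\infty$. Already for the prisms $G(n,1)$
these roots are unbounded \cite{RT88}. So bounded degree does not control flow
roots, and one would like to know what does.

Jackson and Sokal proposed a sufficient condition. For a graph $G$, let
$\Lambda^*(G)$ be the least $\Lambda$ such that the binary cycle space of $G$
has a basis whose members have at most $\Lambda$ edges each. For a binary
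matroid $M$, define $\Lambda(M)$ in the same way from the cocycle space, and
write $\chi_M(Q)$ for the characteristic polynomial.

\begin{conjecture}[Jackson--Sokal {\cite[Conjecture 42]{Jackson03}}]
\label{conj.flow}
There is a constant $D$ such that $\Phi_G(Q)\ne0$ for every bridgeless graph
$G$ and every complex $Q$ with $|Q|\ge D\Lambda^*(G)$.
\end{conjecture}

\begin{conjecture}[Jackson--Sokal {\cite[Conjecture 41]{Jackson03}}]
\label{conj.matroid}
There is a constant $D$ such that $\chi_M(Q)\ne0$ for every loopless binary
matroid $M$ and every complex $Q$ with $|Q|\ge D\Lambda(M)$.
\end{conjecture}

\noindent
{\bf Remark.} Conjecture~\ref{conj.flow} is the cographic case of
Conjecture~\ref{conj.matroid}. The graphic case is Sokal's maxmaxflow
conjecture, since $\Lambda$ of a cycle matroid equals the maxmaxflow of the
graph \cite{JSok10}.

\medskip

We prove both conjectures, and we also find a condition that is necessary as
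well as sufficient. A \emph{bond} is a minimal non-empty edge cut. Let $K(G)$
be the least $K\ge1$ such that, for every $\ell$, each edge of $G$ lies in at
most $K^\ell$ bonds of size $\ell$. A family of graphs satisfies the
\emph{Peierls condition} if $K(G)$ is bounded on it. Let $R(G)$ be the largest
modulus of a flow root of $G$ or of a graph obtained from $G$ by contracting
edges. Our main results are the next three theorems.

\begin{theorem}\label{theo.1}
For every 3-edge-connected graph $G$ with at least one edge,
\begin{equation}\label{eq.main}
 \tfrac17\,K(G)^{1/9}\;\le\;R(G)\;\le\;\big(12\,K(G)\big)^6\,.
\end{equation}
Hence a contraction-closed family of 3-edge-connected graphs has bounded flow
roots if and only if it satisfies the Peierls condition. The upper bound in
\eqref{eq.main} needs only that $G$ be connected and bridgeless.
\end{theorem}

\noindent
{\bf Remarks.} 1. Nothing is lost by assuming 3-edge-connectivity. The flow
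polynomial is multiplicative over components, and it is unchanged when one edge
of a two-edge bond is contracted.

2. Contractions cannot be left out of the definition of $R(G)$. Take a path of
length $n$, double each of its edges, and add one edge joining its ends. The
flow polynomial is $(Q-1)(Q-2)^n$, although the added edge lies in $n$ bonds of
size three.

\medskip

Theorem~\ref{theo.1} comes from a statement about arbitrary matroids. The Potts
partition function \cite{Sokal05} of a matroid $M$ with ground set
$E\ne\emptyset$ and rank function $r$ is
\begin{equation}\label{def.Z}
 Z_M(Q,\vv)\;=\;\sum_{A\subseteq E}Q^{-r(A)}\prod_{e\in A}v_e\,.
\end{equation}
Taking all $v_e=-1$ gives $Q^{-r(E)}\chi_M(Q)$. We call the complex weights
$\vv$ \emph{antiferromagnetic} if $|1+v_e|\le1$ for all $e$. Let $\kappa(M)$ be
the least $\kappa$ such that, for every $s$, each element lies in at most
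$\kappa^s$ connected subsets of size $s$. Let $R(M)$ be the largest modulus of
a root of $\chi_{M|S}$, taken over all non-empty $S\subseteq E$.

\begin{theorem}\label{theo.2}
Let $M$ be a loopless matroid.
\begin{itemize}
\item[(a)] If $\vv$ is antiferromagnetic and $|Q|\ge(8\kappa(M))^3$, then
$Z_M(Q,\vv)\ne0$. In particular, $R(M)\le(8\kappa(M))^3$.
\item[(b)] If $M$ is simple, then $\kappa(M)\le(7R(M))^9$.
\end{itemize}
\end{theorem}

Thus, for a class of simple matroids closed under restriction, a bound on the
zeros at zero temperature forces a bound throughout the antiferromagnetic
regime. For matroids with a sparse representation we obtain a linear bound.

\begin{theorem}\label{theo.3}
Let $M$ be represented, over any field, by a matrix with no zero column.
\begin{itemize}
\item[(a)] If each row has at most $\Lambda$ non-zero entries, then
$\chi_M(Q)\ne0$ for $|Q|\ge2\eu\Lambda$.
\item[(b)] Let $\vv$ be antiferromagnetic, and suppose that the sum of $|v_e|$
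over the support of each row is at most $\Lambda$, where $\Lambda>0$. Then
$Z_M(Q,\vv)\ne0$ for $|Q|\ge(3+2\sqrt2)\Lambda$.
\end{itemize}
In particular, Conjectures~\ref{conj.flow} and~\ref{conj.matroid} hold with
$D=2\eu<5.44$.
\end{theorem}

The linear order is best possible in both conjectures
(Section~\ref{sec.linear}). We do not claim that any of the constants, or the
exponents in Theorems~\ref{theo.1} and~\ref{theo.2}, are optimal; for chromatic
roots in terms of the maximum degree, the constant of \cite{BR25} is better
than ours. Our results concern discs in the complex plane. They do not decide
the five-flow conjecture, nor the question raised in \cite{JS13} of how large a
\emph{real} flow root of an arbitrary graph can be.

On the technical side, the bounds of \cite{Sokal01,FP08} rest on a gas of
polymers in which two polymers are incompatible when they share a vertex. A
matroid has no vertices, and pairwise skew sets need not be mutually skew, so
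we work with linear identities instead. For Theorem~\ref{theo.2}(a) we combine
the activity expansion of Tutte and Crapo \cite{Tutte54,Crapo69} with equations
of the kind introduced by Mayer and Montroll \cite{MM41}. The related
broken-circuit expansion was used to bound chromatic roots in
\cite{JPR24,BR25}. For Theorem~\ref{theo.2}(b) we regard a power sum of the
roots of $\chi_{M|S}$ as a function of $S$ and apply Parseval's identity.
Theorem~\ref{theo.3} is proved by an induction on ratios of partition
functions, in the manner of Dobrushin \cite{Dobrushin96} and Barvinok
\cite{Barvinok16}.

Section~\ref{sec.flow} fixes notation and relates flows to the partition
function \eqref{def.Z}. The two halves of Theorem~\ref{theo.2} are proved in
Sections~\ref{sec.suff} and~\ref{sec.nec}, and Theorem~\ref{theo.3} in
Section~\ref{sec.linear}. In Section~\ref{sec.graphs} we deduce
Theorem~\ref{theo.1} and apply the results to generalised Petersen graphs,
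expanders and infinite lattices. Three combinatorial lemmas are proved in
Appendix~\ref{app.lemmas}.

\section{Flow polynomial and Potts model}\label{sec.flow}

Graphs are finite, except in Section~\ref{sec.lattices}, and may have loops and
multiple edges. For $G=(V,E)$ and $E'\subseteq E$, let $c(E')$ be the
cyclomatic number of $(V,E')$. Then
\begin{equation}\label{def.Phi}
 \Phi_G(Q)\;=\;\sum_{A\subseteq E}(-1)^{|A|}\,Q^{c(E\setminus A)}\,.
\end{equation}
The cographic matroid $M^*(G)$ has ground set $E$ and rank function
$r(A)=c(E)-c(E\setminus A)$, so that
\begin{equation}
 \Phi_G(Q)\;=\;\chi_{M^*(G)}(Q)\,,\qquad\text{where}\qquad
 \chi_M(Q)\;=\;\sum_{A\subseteq E}(-1)^{|A|}Q^{r(E)-r(A)}\,.
\end{equation}
More generally, when $Q$ is a positive integer, $Q^{c(E)}Z_{M^*(G)}(Q,\vv)$ is
the sum over all $\Z_Q$-flows in which each edge $e$ carrying zero flow
receives the weight $1+v_e$.

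We use the following standard facts \cite{Oxley}. The circuits of $M^*(G)$ are
the bonds of $G$. So $M^*(G)$ is loopless when $G$ is bridgeless, and simple
when $G$ is 3-edge-connected. Restriction of $M^*(G)$ is contraction of $G$:
\begin{equation}\label{eq.restriction}
 M^*(G)|S\;=\;M^*\big(G/(E\setminus S)\big)\,.
\end{equation}
Consequently $R(G)=R(M^*(G))$.

In any matroid, a non-empty set $U$ is \emph{connected} if it has no partition
into non-empty sets $A,B$ with $r(A)+r(B)=r(U)$. Singletons and circuits are
connected, and so is the union of two connected sets that intersect. The
maximal connected subsets of a set partition it, and are called its
\emph{components}. We write $\cl(A)$ for the closure of $A$, and $A+e$, $A-e$
for $A\cup\{e\}$, $A\setminus\{e\}$. Singletons show that $\kappa(M)\ge1$, and
that $R(M)\ge1$ if $M$ is loopless.

Now fix a linear order on $E$, and put $A_{>f}=\{e\in A\colon e>f\}$. The set
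of \emph{externally active} elements of an independent set $I$ is
\begin{equation}
 \EA(I)\;=\;\{f\in E\colon f\in\cl(I_{>f})\}\,.
\end{equation}
Equivalently, $f\in\EA(I)$ if $f\notin I$ and $I+f$ contains a circuit,
necessarily unique, whose least element is $f$. The set $\EA(I)$ grows with
$I$. Define
\begin{equation}\label{def.w}
 w(I)\;=\;\begin{cases}
 \displaystyle\prod_{f\in\EA(I)}(1+v_f)&\text{if $I$ is independent,}\\[3mm]
 0&\text{otherwise,}\end{cases}
 \qquad\qquad x^I\;=\;\prod_{e\in I}\frac{v_e}{Q}\,.
\end{equation}
If $M$ is loopless, then $w(\emptyset)=1$. The next lemma is the multivariate
form of the activity expansion \cite{Tutte54,Crapo69}; a proof is included in
Appendix~\ref{app.lemmas}.

\begin{lemma}\label{lemma.activity}
For every matroid, $Z_M(Q,\vv)=\sum_{I\subseteq E}x^I\,w(I)$.
\end{lemma}

\section{Few connected sets imply bounded zeros}\label{sec.suff}

In this section $M$ is loopless, $\vv$ is antiferromagnetic, $Q\ne0$ and
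$\kappa=\kappa(M)$.

\subsection{A linear system}

For each independent set $I$, let
\begin{equation}\label{def.rho}
 \rho(I)\;=\;\sum_{A\subseteq E\setminus I}x^A\,w(I\cup A)\,.
\end{equation}
Then $\rho(\emptyset)=Z_M(Q,\vv)$ by Lemma~\ref{lemma.activity}. For
independent $I$ and $A$, define
\begin{equation}\label{def.psi}
 \psi_I(A)\;=\;\prod_{f\in\EA(I\cup A)\setminus\EA(A)}(1+v_f)
\end{equation}
if $I\cap A=\emptyset$ and $I\cup A$ is independent, and $\psi_I(A)=0$
otherwise. Clearly $|\psi_I(A)|\le1$. Hence the M\"obius transform of $\psi_I$,
which is defined on independent sets $J$, satisfies
\begin{equation}\label{def.m}
 m_I(J)\;=\;\sum_{A\subseteq J}(-1)^{|J\setminus A|}\,\psi_I(A)\,,
 \qquad |m_I(J)|\;\le\;2^{|J|}\,.
\end{equation}

\begin{lemma}\label{lemma.system}
For every independent set $I$,
\begin{equation}\label{eq.system}
 \rho(I)\;=\;\sum_{J\ \mathrm{independent}}m_I(J)\,x^J\,\rho(J)\,.
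\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be independent. Since $\EA$ is increasing, $w(A)\psi_I(A)$ equals
$w(I\cup A)$ if $A\cap I=\emptyset$, and it is zero otherwise. Therefore, with
all sums running over independent sets,
\[
 \rho(I)=\sum_Ax^Aw(A)\,\psi_I(A)
 =\sum_Ax^Aw(A)\sum_{J\subseteq A}m_I(J)
 =\sum_Jm_I(J)\sum_{A\supseteq J}x^Aw(A)\,.
\]
The last inner sum is $x^J\rho(J)$.
\end{proof}

Most coefficients of this system vanish. This is the content of the following
lemma, proved in Appendix~\ref{app.lemmas}.

\begin{lemma}\label{lemma.local}
Let $I$ and $J$ be independent, with $m_I(J)\ne0$. Then each
$j\in J\setminus I$ lies in a circuit that meets $I$ and has at most one
element outside $I\cup J$.
\end{lemma}

\begin{lemma}\label{lemma.count}
For each independent set $I$ and each $a\ge1$, at most $(4\kappa)^{|I|+2a}$
independent sets $J$ of size $a$ have $m_I(J)\ne0$.
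\end{lemma}

\begin{proof}
Let $\mathcal U(I)$ be the family of sets $U\supseteq I$ all of whose
components meet $I$. We claim that
\begin{equation}\label{eq.rooted}
 \sum_{U\in\mathcal U(I)}(2\kappa)^{-|U|}\;\le\;1\,.
\end{equation}
This holds for $I=\emptyset$, as $\mathcal U(\emptyset)=\{\emptyset\}$.
Otherwise fix $e\in I$. If $T$ is the component of $U\in\mathcal U(I)$ that
contains $e$, then $U\setminus T\in\mathcal U(I\setminus T)$. By induction on
$|I|$, the left side of \eqref{eq.rooted} is at most the sum of
$(2\kappa)^{-|T|}$ over connected sets $T\ni e$. This is at most
$\sum_{s\ge1}2^{-s}=1$, which proves the claim.

Now let $|J|=a$ and $m_I(J)\ne0$. For each $j\in J\setminus I$ choose a circuit
as in Lemma~\ref{lemma.local}, and let $U$ be the union of $I$ and these
circuits. Then $J\subseteq U$, $U\in\mathcal U(I)$ and $|U|\le|I|+2a$. So the
number of such $J$ is at most
\[
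 \sum_{\substack{U\in\mathcal U(I)\\ |U|\le|I|+2a}}2^{|U|}
 \;\le\;(4\kappa)^{|I|+2a}\sum_{U\in\mathcal U(I)}(2\kappa)^{-|U|}
 \;\le\;(4\kappa)^{|I|+2a}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{theo.2}(a)}

Put $\lambda=4\kappa$, so that the hypothesis reads $|Q|\ge8\lambda^3$. Let
\begin{equation}
 \mu\;=\;\max_{I\ \mathrm{independent}}\lambda^{-|I|}\,|\rho(I)|\,.
\end{equation}
Since $w(\emptyset)=1$, there is a set $I$ that is maximal subject to
$w(I)\ne0$. For this set $\rho(I)=w(I)$, and so $\mu>0$.

Suppose that $Z_M(Q,\vv)=0$. Then the term $J=\emptyset$ drops out of
\eqref{eq.system}. Using $|v_e|\le2$, the bound \eqref{def.m} and
Lemma~\ref{lemma.count}, we find for every independent $I$ that
\[
 |\rho(I)|\;\le\;\sum_{a=1}^{|E|}\lambda^{|I|+2a}\,2^a
 \left(\frac2{|Q|}\right)^a\mu\lambda^a
 \;=\;\mu\lambda^{|I|}\sum_{a=1}^{|E|}\left(\frac{4\lambda^3}{|Q|}\right)^a
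 \;<\;\mu\lambda^{|I|}\,.
\]
This contradicts the definition of $\mu$, so $Z_M(Q,\vv)\ne0$.

Finally, take $v_e=-1$ on $S$ and $v_e=0$ elsewhere. Then
$Z_M(Q,\vv)=Q^{-r(S)}\chi_{M|S}(Q)$, and the bound on $R(M)$ follows. \qed

\section{Bounded zeros imply few connected sets}\label{sec.nec}

In this section $M$ is simple and $R=R(M)\ge1$. For non-empty $S$ we have
$\chi_{M|S}(Q)=Q^{r(S)}-|S|\,Q^{r(S)-1}+\cdots$, so the $r(S)$ roots of this
polynomial add up to $|S|$. Hence
\begin{equation}\label{eq.density}
 |S|\;\le\;R\,r(S)\qquad\text{for all $S\subseteq E$}\,.
\end{equation}

\subsection{Power sums of the roots}

Let $\zeta_1,\ldots,\zeta_{r(S)}$ be the roots of $\chi_{M|S}$, and define
$L_j(S)$ by the identity of formal power series
\begin{equation}\label{def.L}
 \sum_{j\ge1}L_j(S)\,z^j
 \;=\;\log\sum_{A\subseteq S}(-1)^{|A|}z^{r(A)}
 \;=\;\sum_i\log(1-\zeta_iz)\,.
\end{equation}
The second expression gives $L_j(S)=-j^{-1}\sum_i\zeta_i^j$, whence
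\begin{equation}\label{eq.Lbound}
 |L_j(S)|\;\le\;|S|\,R^j\,.
\end{equation}
The first expression gives the following.

\begin{lemma}\label{lemma.coeff}
There are real numbers $b_j(U)$, not depending on $S$, such that
$L_j(S)=\sum_{U\subseteq S}b_j(U)$ and:
\begin{itemize}
\item[(a)] $b_j(U)=0$ if $r(U)>j$;
\item[(b)] $b_j(U)=(-1)^{|U|}$ if $U$ is connected and $r(U)=j$.
\end{itemize}
\end{lemma}

\begin{proof}
Every non-empty set has positive rank, so we may expand the logarithm. This
gives the required formula, with
\[
 b_j(U)\;=\;\sum_{k\ge1}\frac{(-1)^{k-1}}k
 \sum_{(A_1,\ldots,A_k)}(-1)^{|A_1|+\cdots+|A_k|}\,.
\]
The inner sum runs over tuples of non-empty sets with union $U$ and
$\sum_ir(A_i)=j$. Rank is subadditive, so there is no such tuple if $r(U)>j$.
This proves~(a).

Let $U$ be connected of rank $j$, and suppose that a tuple with $k\ge2$ occurs.
Put $A=A_1$ and $B=A_2\cup\cdots\cup A_k$. By submodularity,
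\[
 r(U)+r(A\cap B)\;\le\;r(A)+r(B)\;\le\;j\;=\;r(U)\,.
\]
Thus $A\cap B=\emptyset$ and $r(A)+r(B)=r(U)$, contrary to the connectedness of
$U$. Only the tuple $(U)$ remains, and (b) follows.
\end{proof}

\begin{lemma}\label{lemma.flats}
For every $T\subseteq E$ and $s\ge1$, the matroid $M|T$ has at most
$(8R^2)^s\,|T|^2$ connected flats of size at most $s$.
\end{lemma}

\begin{proof}
Fix $j\ge1$, and regard $L_j$ as a function on the subsets of $T$. By
Lemma~\ref{lemma.coeff}, its Fourier coefficient at $U\subseteq T$ is
\[
 \widehat L_j(U)\;=\;2^{-|T|}\sum_{S\subseteq T}(-1)^{|S\cap U|}L_j(S)
 \;=\;(-1)^{|U|}\sum_{U\subseteq W\subseteq T}2^{-|W|}\,b_j(W)\,.
\]
Let $U$ be a connected flat of $M|T$ of rank $j$. Every larger subset $W$ of
$T$ has rank greater than $j$, so $\widehat L_j(U)=2^{-|U|}$. On the other
hand, Parseval's identity and \eqref{eq.Lbound} give
\[
 \sum_{U\subseteq T}\widehat L_j(U)^2
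 \;=\;2^{-|T|}\sum_{S\subseteq T}L_j(S)^2\;\le\;|T|^2R^{2j}\,.
\]
So there are at most $4^s|T|^2R^{2j}$ connected flats of rank $j$ and size at
most $s$. Sum over $1\le j\le s$, and use $s\le2^s$.
\end{proof}

\begin{lemma}\label{lemma.global}
For every $S\subseteq E$ and $s\ge1$, the set $S$ has at most
$(32R^3)^s\,|S|^2$ connected subsets of size at most $s$.
\end{lemma}

\begin{proof}
Form a random set $T$ by keeping each element of $S$ independently with
probability $p=1/(2R)$. Let $U\subseteq S$ be connected, with $|U|\le s$. By
\eqref{eq.density}, $|\cl(U)|\le Rs$. The set $U$ is a flat of $M|T$ whenever
$T\cap\cl(U)=U$, and this event has probability at least
\[
 p^s(1-p)^{Rs}\;\ge\;(p/2)^s\;=\;(4R)^{-s}\,.
\]
Here we used $(1-p)^R\ge1-pR$. By Lemma~\ref{lemma.flats}, the expected number
of such $U$ that are flats of $M|T$ is at most $(8R^2)^s|S|^2$. The result
follows.
\end{proof}

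\subsection{Proof of Theorem~\ref{theo.2}(b)}

Lemma~\ref{lemma.global} depends on the size of the ground set, but only
quadratically. We remove this dependence by taking unions of three sets.

Fix $e\in E$ and $s\ge1$, and suppose that exactly $N\ge1$ connected sets of
size $s$ contain $e$. Their union $S$ has at most $sN$ elements. The union of
any ordered triple of them is a connected subset of $S$ of size at most $3s$. A
given set arises from at most $7^{3s}$ triples, because a triple is determined
by saying, for each element of the union, which of the three sets contain it.
Lemma~\ref{lemma.global} therefore gives
\[
 N^3\;\le\;7^{3s}\,(32R^3)^{3s}\,(sN)^2\,.
\]
Since $s^2\le3^s\le(343/224)^{3s}$, we conclude that
$N\le s^2(224R^3)^{3s}\le(7R)^{9s}$. \qed

\section{Linear bounds for sparse representations}\label{sec.linear}

Let $M$ be represented by a matrix with columns indexed by $E$, none of them
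zero. Write $N_i\subseteq E$ for the support of row $i$, and
$N(P)=\bigcup_{i\in P}N_i$ for a set $P$ of rows. Fix $Q\ne0$ and
antiferromagnetic weights $\vv$.

\subsection{Pinned sets}

Contraction can destroy the sparsity of a matrix. We therefore keep the matrix
fixed, and record separately which elements have been contracted. For disjoint
sets $S,I\subseteq E$ with $I$ independent, let
\begin{equation}
 Z(S\mid I)\;=\;\sum_{A\subseteq S}Q^{|I|-r(A\cup I)}\prod_{e\in A}v_e\,,
 \qquad Z(S)\;=\;Z(S\mid\emptyset)\,.
\end{equation}
Thus $Z(E)=Z_M(Q,\vv)$. Splitting the sum according to whether $A$ contains a
given $f\in S$, we get
\begin{equation}\label{eq.delcon}
 Z(S\mid I)\;=\;\begin{cases}
 (1+v_f)\,Z(S-f\mid I)&\text{if $f\in\cl(I)$,}\\[2mm]
 Z(S-f\mid I)+\dfrac{v_f}Q\,Z(S-f\mid I+f)&\text{if $f\notin\cl(I)$.}
 \end{cases}
\end{equation}

We say that a set $P$ of rows \emph{pins} $I$ if the submatrix with rows $P$
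and columns $I$ is square and non-singular. By convention, $\emptyset$ pins
$\emptyset$.

\begin{lemma}\label{lemma.pin}
Suppose that $P$ pins $I$.
\begin{itemize}
\item[(a)] If $S\cap N(P)=\emptyset$, then $Z(S\mid I)=Z(S)$.
\item[(b)] If $f\notin\cl(I)$, there is a row $i$ such that $P+i$ pins $I+f$.
Moreover, $N_i$ meets $I+f$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) All columns in $S$ vanish on the rows in $P$, and no non-trivial linear
combination of the columns in $I$ does. Hence $r(A\cup I)=r(A)+|I|$ for all
$A\subseteq S$.

(b) The submatrix formed by the columns in $I+f$ has rank $|I|+1$, and its rows
in $P$ are linearly independent. One further row $i$ completes them to a basis
of its row space. That row is not zero on $I+f$.
\end{proof}

\begin{proposition}\label{prop.linear}
Let $\gamma\ge1$ and $a_e=\gamma|v_e|/|Q|$. Suppose that $a_e<1$ for all $e$,
and that
\begin{equation}\label{eq.rows}
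 \prod_{g\in N_i-e}\frac{1+a_g}{1-a_g}\;\le\;\gamma
 \qquad\text{for every row $i$ and every $e\in N_i$}\,.
\end{equation}
Then $Z_M(Q,\vv)\ne0$.
\end{proposition}

\begin{proof}
Write $\pi(T)=\prod_{g\in T}(1+a_g)$. We prove two statements about
$S\subseteq E$ by simultaneous induction on $|S|$:
\begin{itemize}
\item[(A)] $|Z(S)|\ge(1-a_e)\,|Z(S-e)|$ for every $e\in S$.
\item[(B)] $|Z(S\mid I)|\le\pi\big(S\cap N(P)\big)\,|Z(S\setminus N(P))|$
whenever $I\cap S=\emptyset$ and $P$ pins $I$.
\end{itemize}
Since $Z(\emptyset)=1$, statement (A) implies the proposition.

Assume that (A) and (B) hold for all proper subsets of $S$. Let $T$ be a proper
subset of $S$, and let $i$ be a row with $N_i\not\subseteq T$. Remove the
elements of $T\cap N_i$ from $T$ one at a time, applying (A) at each step. By
\eqref{eq.rows}, this gives
\begin{equation}\label{eq.onerow}
 \pi(T\cap N_i)\,|Z(T\setminus N_i)|
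 \;\le\;|Z(T)|\prod_{g\in T\cap N_i}\frac{1+a_g}{1-a_g}
 \;\le\;\gamma\,|Z(T)|\,.
\end{equation}

To prove (A), choose a row $i$ with $e\in N_i$, so that $\{i\}$ pins $\{e\}$.
Apply (B) to $S-e$, and then \eqref{eq.onerow} with $T=S-e$. We obtain
$|Z(S-e\mid\{e\})|\le\gamma|Z(S-e)|$. Now (A) follows from the second line of
\eqref{eq.delcon} with $I=\emptyset$.

To prove (B), put $F=S\cap N(P)$ and $T=S\setminus N(P)$. If $F=\emptyset$, use
Lemma~\ref{lemma.pin}(a). Otherwise choose $f\in F$. By induction,
\begin{equation}\label{eq.first}
 |Z(S-f\mid I)|\;\le\;\pi(F-f)\,|Z(T)|\,.
\end{equation}
If $f\in\cl(I)$, then (B) follows from \eqref{eq.delcon}, since $|1+v_f|\le1$.
If $f\notin\cl(I)$, take the row $i$ given by Lemma~\ref{lemma.pin}(b). Its
support meets $I+f$, so $N_i\not\subseteq T$. Apply (B) to $S-f$, $I+f$ and
$P+i$, and then use \eqref{eq.onerow}:
\begin{equation}\label{eq.second}
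 |Z(S-f\mid I+f)|\;\le\;\pi(F-f)\,\pi(T\cap N_i)\,|Z(T\setminus N_i)|
 \;\le\;\gamma\,\pi(F-f)\,|Z(T)|\,.
\end{equation}
Inserting \eqref{eq.first} and \eqref{eq.second} in \eqref{eq.delcon} gives
\[
 |Z(S\mid I)|\;\le\;(1+a_f)\,\pi(F-f)\,|Z(T)|\;=\;\pi(F)\,|Z(T)|\,,
\]
which is (B).
\end{proof}

\subsection{Proof of Theorem~\ref{theo.3}}

For (a), take all $v_e=-1$ and $\gamma=\eu$. If $|Q|\ge2\eu\Lambda$, then
$a_e\le1/(2\Lambda)$. The product in \eqref{eq.rows} is then at most
\[
 \left(1+\frac2{2\Lambda-1}\right)^{\Lambda-1}\;\le\;\eu\,,
\]
so Proposition~\ref{prop.linear} applies.

For (b), take $\gamma=1+\sqrt2$ and $\alpha=\sqrt2-1$. If
$|Q|\ge(3+2\sqrt2)\Lambda$, the numbers $a_g$ in any one row add up to at most
$\alpha$. As no column is zero, every $a_g$ is less than $1$. The function
$a\mapsto\log\frac{1+a}{1-a}$ is increasing and convex on $[0,1)$ and vanishes
at $0$, so it is superadditive. The product in \eqref{eq.rows} is therefore at
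most $(1+\alpha)/(1-\alpha)=\gamma$, and Proposition~\ref{prop.linear} applies
again.

A binary matroid is represented by any matrix whose rows form a basis of its
cocycle space, and this matrix has no zero column if the matroid is loopless.
So (a) proves Conjecture~\ref{conj.matroid}. The cocycle space of $M^*(G)$ is
the cycle space of $G$, and Conjecture~\ref{conj.flow} follows. \qed

\medskip

\noindent
{\bf Remark.} Neither conjecture holds with $D<1$. Take a complete rooted
$d$-ary tree, $d\ge2$, and identify all its leaves. Royle and Sokal \cite{RS15}
showed that, as the height grows, the chromatic roots of these planar graphs
accumulate at every point of the circle $|Q-1|=d$. All vertices but one have
degree at most $d+1$. So the planar duals have $\Lambda^*\le d+1$, and they
have flow roots arbitrarily close to $d+1$.

\section{Flow roots of graphs}\label{sec.graphs}

\subsection{Proof of Theorem~\ref{theo.1}}

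For cographic matroids it is enough to count circuits instead of all connected
sets. The next lemma is proved in Appendix~\ref{app.lemmas}.

\begin{lemma}\label{lemma.bonds}
If $G$ is connected and has at least one edge, then
\[
 K(G)\;\le\;\kappa(M^*(G))\;\le\;16\,K(G)^2\,.
\]
\end{lemma}

Put $M=M^*(G)$, and recall that $R(G)=R(M)$. If $G$ is connected and
bridgeless, then $M$ is loopless, and Theorem~\ref{theo.2}(a) gives
\[
 R(G)\;\le\;\big(128\,K(G)^2\big)^3\;\le\;\big(12\,K(G)\big)^6\,.
\]
If $G$ is 3-edge-connected, then $M$ is simple, and Theorem~\ref{theo.2}(b)
gives $K(G)\le\kappa(M)\le(7R(G))^9$. This proves \eqref{eq.main}. In a
contraction-closed family, the supremum of $R(G)$ is the supremum of the moduli
of all flow roots, so the characterisation follows. \qed

\subsection{Generalised Petersen graphs}

The graph $G(m,k)$ has vertices $i_p,j_p$ and edges $i_pj_p$, $i_pi_{p+1}$,
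$j_pj_{p+k}$, where $1\le p\le m$ and indices are read modulo $m$. For $m>2k$
it is 3-edge-connected. For each $t$ with $k\le t\le m-k$, the edges leaving
$\{i_p,j_p\colon1\le p\le t\}$ form a bond of size $2k+2$ that contains
$i_mi_1$. Theorem~\ref{theo.1} gives
\begin{equation}
 R\big(G(m,k)\big)\;\ge\;\tfrac17\,(m-2k+1)^{1/(18k+18)}\,.
\end{equation}
So for each fixed $k$, these graphs and their contractions have unbounded flow
roots.

The periodic boundary conditions are responsible for this. Delete the $k+1$
edges that wrap around, namely $i_mi_1$ and the edges $j_pj_{p+k}$ with
$p>m-k$. The resulting strip is bridgeless. The path $i_1\cdots i_m$ and the
edges $i_pj_p$ form a spanning tree of it, whose fundamental cycles all have
length $k+3$. By Theorem~\ref{theo.3}, the flow roots of the strip satisfy
$|Q|<2\eu(k+3)$, whatever the value of $m$.

\subsection{Expanders and infinite lattices}\label{sec.lattices}

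Short cycle bases are not necessary for bounded flow roots. Suppose that $G$ is
bridgeless of maximum degree $\Delta$, and that at least $h|W|$ edges leave
every set $W$ of at most half the vertices, where $h>0$. The smaller side of a
bond of size $\ell$ through an edge $e$ is a connected set of at most $\ell/h$
vertices containing an end of $e$. A given vertex lies in at most $\Delta^{2t}$
connected sets of $t$ vertices. So $K(G)$, and with it $R(G)$, is bounded in
terms of $\Delta$ and $h$, even when the girth is large. (Counts of this kind
underlie the polymer expansions on expanders in \cite{JKP20}.)

For infinite graphs, the number of minimal cuts is governed by percolation. The
following converse of the Peierls argument answers a question of Babson and
Benjamini.

\begin{theorem}[Easo--Severo--Tassion \cite{EST24}]\label{theo.EST}
Let $\Gamma$ be an infinite, connected, locally finite graph. Suppose that, for
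bond percolation with some parameter $p<1$, the probability that a vertex lies
in an infinite cluster is bounded away from zero, uniformly in the vertex. Then
there is $K\ge1$ such that, for every vertex $u$ and every $\ell$, at most
$K^\ell$ sets of $\ell$ edges are minimal subject to separating $u$ from
infinity.
\end{theorem}

Let $W$ be a finite non-empty set of vertices of $\Gamma$ such that all
components of $\Gamma-W$ are infinite. The \emph{wired} graph $\Gamma_W$ is
obtained by identifying all vertices outside $W$ and discarding the edges with
no end in $W$.

\begin{corollary}
If $\Gamma$ is as in Theorem~\ref{theo.EST}, then the flow roots of all
bridgeless wired graphs $\Gamma_W$ lie in a single disc.
\end{corollary}

\begin{proof}
A bond of $\Gamma_W$ consists of the edges leaving a connected set
$X\subseteq W$ whose complement in $\Gamma_W$ is connected. All components of
$\Gamma-X$ are then infinite. So the bond is a minimal set of edges separating
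any given vertex of $X$ from infinity. If it contains an edge $e$, then $X$
contains one of the two ends of $e$. Hence $K(\Gamma_W)\le2K$, and the upper
bound in Theorem~\ref{theo.1} applies.
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lemma.activity}, \ref{lemma.local}
and~\ref{lemma.bonds}}\label{app.lemmas}

\begin{proof}[Proof of Lemma~\ref{lemma.activity}]
For $A\subseteq E$, let $I(A)=\{e\in A\colon e\notin\cl(A_{>e})\}$. This is the
basis of $A$ chosen greedily from the largest element downwards, and
$\cl(I(A)_{>f})=\cl(A_{>f})$ for every $f$. Therefore
$I(A)\subseteq A\subseteq I(A)\cup\EA(I(A))$.

Conversely, let $I$ be independent and $I\subseteq A\subseteq I\cup\EA(I)$.
Then $\cl(A_{>f})=\cl(I_{>f})$ for every $f$, and so $I(A)=I$.

The intervals $[I,I\cup\EA(I)]$ thus partition the subsets of $E$. The rank
equals $|I|$ throughout such an interval, so the terms of \eqref{def.Z} in it
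add up to $x^Iw(I)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma.local}]
Suppose that some $j\in J\setminus I$ lies in no circuit of the stated kind. We
show that $\psi_I(A+j)=\psi_I(A)$ for every $A\subseteq J-j$. The terms of
\eqref{def.m} then cancel in pairs, contrary to $m_I(J)\ne0$.

If $A$ meets $I$, or if $I\cup A$ is dependent, both values are zero. So assume
that $A\cap I=\emptyset$ and that $I\cup A$ is independent. A circuit in
$(I\cup A)+j$ would contain $j$, and it would meet $I$ because $J$ is
independent. Our assumption on $j$ excludes this, so $(I\cup A)+j$ is
independent.

Let $B$ be either $A$ or $A+j$. By the uniqueness of fundamental circuits, an
element $f$ belongs to $\EA(I\cup B)\setminus\EA(B)$ if and only if
$f\notin I\cup B$ and $(I\cup B)+f$ contains a circuit that meets $I$ and has
$f$ as its least element. If this holds for $B=A+j$, then the circuit avoids
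$j$ by our assumption, so it holds for $B=A$. If it holds for $B=A$, then
$f\ne j$ because $(I\cup A)+j$ is independent, so it holds for $B=A+j$. The
products \eqref{def.psi} for $A$ and for $A+j$ therefore have the same factors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma.bonds}]
Bonds are circuits of $M^*(G)$, and hence connected sets. This gives the first
inequality. For the second, write $K=K(G)$.

Define a \emph{bond tree at an edge $f$} recursively. It consists of a bond
$B\ni f$, a possibly empty subset $B'\subseteq B$, and a bond tree at each edge
of $B'$; we require the whole structure to be finite. Its \emph{size} is the
sum of the sizes of all its bonds, counted with multiplicity. Let $t_h$ be the
maximum over $f$ of the sum of $(4K)^{-\mathrm{size}}$ over all bond trees at
$f$ with at most $h$ levels, with $t_0=0$. If $t_h\le1$, then
\[
 t_{h+1}\;\le\;\sum_{\ell\ge1}K^\ell\,(4K)^{-\ell}\,(1+t_h)^\ell
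 \;\le\;\sum_{\ell\ge1}2^{-\ell}\;=\;1\,.
\]
So there are at most $(4K)^n$ bond trees of size $n$ at any edge.

Now let $U$ be a connected set of $M^*(G)$ with $e\in U$ and $|U|=s\ge2$. By
\eqref{eq.restriction}, the connected graph $H=G/(E\setminus U)$ has a
connected cographic matroid. So $H$ has no loop and no cut vertex. The edges at
any one vertex of $H$ therefore form a bond of $H$, which is also a bond of
$G$.

Choose a spanning tree of $H$ rooted at an end of $e$. To each vertex assign
the bond $B$ formed by its incident edges, and let $B'$ consist of the tree
edges that lead to its children. This defines a bond tree at $e$ of size $2s$,
and $U$ is recovered as the union of its bonds. Hence there are at most
$(4K)^{2s}$ such sets $U$. The same bound is trivial for $s=1$, and so
$\kappa(M^*(G))\le16K^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barvinok16}
A.~Barvinok, \emph{Combinatorics and Complexity of Partition Functions},
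Springer, 2016.

\bibitem{BR25}
F.~Bencs and G.~Regts, Improved bounds on the zeros of the chromatic polynomial
of graphs and claw-free graphs, arXiv:2505.04366.

\bibitem{BL46}
G.D.~Birkhoff and D.C.~Lewis, Chromatic polynomials,
Trans. Amer. Math. Soc. {\bf 60} (1946) 355--451.

\bibitem{Crapo69}
H.H.~Crapo, The Tutte polynomial, Aequationes Math. {\bf 3} (1969) 211--229.

\bibitem{Dobrushin96}
R.L.~Dobrushin, Estimates of semi-invariants for the Ising model at low
temperatures, Amer. Math. Soc. Transl. Ser.~2 {\bf 177} (1996) 59--81.

\bibitem{Dong20}
F.~Dong, A survey on the study of real zeros of flow polynomials,
arXiv:2007.05195.

\bibitem{EST24}
P.~Easo, F.~Severo and V.~Tassion, Counting minimal cutsets and $p_c<1$,
arXiv preprint (2024).

\bibitem{FP08}
R.~Fern\'andez and A.~Procacci, Regions without complex zeros for chromatic
polynomials on graphs with bounded degree,
Combin. Probab. Comput. {\bf 17} (2008) 225--238.

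\bibitem{HPR}
G.~Haggard, D.J.~Pearce and G.~Royle, Computing Tutte polynomials,
ACM Trans. Math. Software {\bf 37} (2010), article 24.

\bibitem{Jackson03}
B.~Jackson, Zeros of chromatic and flow polynomials of graphs,
J. Geom. {\bf 76} (2003) 95--109. Conjectures are numbered as in
arXiv:math/0205047.

\bibitem{JSok10}
B.~Jackson and A.D.~Sokal, Maxmaxflow and counting subgraphs,
Electron. J. Combin. {\bf 17} (2010) R99.

\bibitem{JS13}
J.L.~Jacobsen and J.~Salas, Is the five-flow conjecture almost false?,
J. Combin. Theory Ser.~B {\bf 103} (2013) 532--565.

\bibitem{JKP20}
M.~Jenssen, P.~Keevash and W.~Perkins, Algorithms for \#BIS-hard problems on
expander graphs, SIAM J. Comput. {\bf 49} (2020) 681--710.

\bibitem{JPR24}
M.~Jenssen, V.~Patel and G.~Regts, Improved bounds for the zeros of the
chromatic polynomial via Whitney's Broken Circuit Theorem,
J. Combin. Theory Ser.~B {\bf 169} (2024).

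\bibitem{MM41}
J.E.~Mayer and E.~Montroll, Molecular distribution,
J. Chem. Phys. {\bf 9} (1941) 2--16.

\bibitem{Oxley}
J.~Oxley, \emph{Matroid Theory}, 2nd edition, Oxford University Press, 2011.

\bibitem{RT88}
R.C.~Read and W.T.~Tutte, Chromatic polynomials, in
\emph{Selected Topics in Graph Theory 3}, Academic Press, 1988, pp.~15--42.

\bibitem{RS15}
G.F.~Royle and A.D.~Sokal, Linear bound in terms of maxmaxflow for the
chromatic roots of series-parallel graphs,
SIAM J. Discrete Math. {\bf 29} (2015) 2117--2159.

\bibitem{Seymour81}
P.D.~Seymour, Nowhere-zero 6-flows,
J. Combin. Theory Ser.~B {\bf 30} (1981) 130--135.

\bibitem{ST99}
R.~Shrock and S.-H.~Tsai, Ground state degeneracy of Potts antiferromagnets:
homeomorphic classes with noncompact $W$ boundaries,
Physica A {\bf 265} (1999) 186--223.

\bibitem{Sokal01}
A.D.~Sokal, Bounds on the complex zeros of (di)chromatic polynomials and
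Potts-model partition functions,
Combin. Probab. Comput. {\bf 10} (2001) 41--77.

\bibitem{Sokal04}
A.D.~Sokal, Chromatic roots are dense in the whole complex plane,
Combin. Probab. Comput. {\bf 13} (2004) 221--261.

\bibitem{Sokal05}
A.D.~Sokal, The multivariate Tutte polynomial (alias Potts model) for graphs
and matroids, in \emph{Surveys in Combinatorics 2005},
Cambridge University Press, 2005, pp.~173--226.

\bibitem{Tutte54}
W.T.~Tutte, A contribution to the theory of chromatic polynomials,
Canad. J. Math. {\bf 6} (1954) 80--91.

\end{thebibliography}

\end{document}
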